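# A short proof that Newton non-degenerate μ-constant deformations admit simultaneous embedded resolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Leyton-Álvarez, Mourtada and Spivakovsky states that a Newton non-degenerate deformation of an isolated hypersurface singularity is μ-constant if and only if it admits a simultaneous embedded resolution. Their proof rests on a long classification of nested Newton polyhedra with equal Newton numbers, which Selyanin showed to be false in four variables. We give a short proof, valid in every dimension, that needs no classification. The resolution comes from one explicit polyhedron, and transversality follows from the Cohen–Macaulay property of toric rings.

## 1. Introduction

### The theorem

Let $n\ge2$ and $x=(x_1,\dots,x_n)$, and let $S=(\mathbb C^d,0)$ have coordinates $s$. A *deformation* is a holomorphic germ
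$$F(x,s)=F_s(x)=\sum_c a_c(s)x^c$$
such that $F(0,s)=0$ and $f=F_0$ has finite Milnor number $\mu(f)$ at the origin. It is *μ-constant* if $\mu(F_s)=\mu(f)$ for all small $s$. Put $W=\{F=0\}$ and $\operatorname{supp}F=\{c:a_c\not\equiv0\}$.

The *Newton polyhedron* of a set $A\subset\mathbb N^n\setminus\{0\}$ is $\operatorname{conv}(A)+\mathbb R^n_{\ge0}$. The Newton polyhedron of a germ is that of its support. A Newton polyhedron is *convenient* if it meets every coordinate axis.

A germ $g(x)$ is *non-degenerate* if, for every compact face $\delta$ of its Newton polyhedron, the sum $g_\delta$ of the terms of $g$ on $\delta$ has no critical point in $(\mathbb C^*)^n$. A deformation is non-degenerate if $F_s$ is non-degenerate for all small $s$.

Following [LMS], a *simultaneous embedded resolution* of $W$ is a proper bimeromorphic map $\varphi:M\to(\mathbb C^n,0)\times S$, with $M$ smooth over $S$, that has the following two properties.

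* **(a)** At each point of $\varphi^{-1}(0,0)$ there are local coordinates $(y,s)$ in which $F\circ\varphi$ is a unit times a monomial in $y$. If the strict transform $\widetilde W$ passes through the point, then it is $\{y_n=0\}$, and $y_n$ has exponent $1$ in the monomial.
* **(b)** For all small $s$, the map $\widetilde W_s\to W_s$ is a resolution of singularities.

**Theorem 1.** *For a non-degenerate deformation $F$, the following are equivalent.*

1. *$F$ is μ-constant.*
2. *$W$ has a simultaneous embedded resolution $\pi\times\mathrm{id}_S$, where $\pi:X\to\mathbb C^n$ is toric and is an isomorphism over $\mathbb C^n\setminus\{0\}$.*
3. *$W$ has a simultaneous embedded resolution, and $\operatorname{Sing}W\subset\{0\}\times S$.*

This is the main theorem of [LMS] (Theorem 3.2 there), including the toric form of the resolution. No convenience assumption is made.

The condition on $\operatorname{Sing}W$ is also assumed in [LMS], just before Proposition 1.6. It cannot be dropped. The deformation $(x_1-s)^2-(x_2-s)^2+x_3^2$ is resolved by one blow-up, but its singular point leaves the origin.

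### Previous work

When the Newton polyhedron of $F_s$ is constant, the resolution is the classical toric one of Varchenko [V]. Oka [O] constructed simultaneous resolutions for "negligible truncations" of the Newton boundary. Abderrahmane [A] proved that non-degenerate μ-constant deformations are topologically trivial. Eyral and Oka [EO] constructed a simultaneous toric resolution for generic deformations of the coefficients of a possibly degenerate weighted homogeneous isolated singularity in three variables.

The only earlier argument for the general theorem that I know is that of [LMS]. Most of that paper is devoted to a criterion for two nested convenient Newton polyhedra to have the same Newton number [LMS, Theorem 2.25]. The criterion extends a result of [BKW] for $n=3$. It requires that each new vertex lie in a coordinate hyperplane containing all but one of the compact edges at that vertex. The resolution is then built from the remaining edges.

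Selyanin showed that this criterion is false for $n=4$; see [S1, Example 1.1] and the introduction of [S2]. Here is a variant of his example, which comes from the $B_2$-facets of [ELT]. Start with the monomials
$$x_1x_3,\quad x_1x_4,\quad x_2x_3,\quad x_2x_4,\quad x_1^3,\ \dots,\ x_4^3,$$
and add $x_3x_4$. A generic function with either polyhedron is Morse, so both Newton numbers are $1$. But the new vertex is the top of a pyramid over a square, and two of its edges leave each of the two coordinate hyperplanes containing it.

Thus the argument of [LMS] does not establish Theorem 1 in general, and I know of no published repair.

### What is new

We prove Theorem 1 without comparing two polyhedra and without computing any volume. It follows from a stronger statement, which involves no non-degeneracy. Here $\nu(\Gamma)$ is Kouchnirenko's Newton number.

**Theorem 2.** *Let $\Gamma$ be a convenient Newton polyhedron. There is a proper birational toric map $\pi:X\to\mathbb C^n$, with $X$ smooth and $\pi$ an isomorphism over $\mathbb C^n\setminus\{0\}$, such that $\pi\times\mathrm{id}_S$ is a simultaneous embedded resolution of every deformation $F$ satisfying*
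$$\operatorname{supp}F\subset\Gamma,\qquad \mu(F_0)=\nu(\Gamma).$$

The fan of $X$ is obtained by the usual desingularization procedure from the normal fan of
$$P=(n+1)\Gamma\cap[1,\infty)^n .$$
For each vertex of $P$ we construct a vector field that is tangent to the exceptional divisor and transverse to the strict transform.

The use of Hochster's theorem and of the Koszul complex of the $x_j\partial_jf$ goes back to Kouchnirenko [K]. The subcomplex in Step 3 of Section 4 is an analogue of the one used by Larson, Payne and Stapledon [LPS] to resolve Stanley's local face modules.

## 2. Standard facts

We use the following facts, and no result of [LMS]. Write $\mathfrak m=(x_1,\dots,x_n)$.

**(F1) Kouchnirenko's theorem [K].** If $g$ has the convenient Newton polyhedron $\Gamma$, then $\mu(g)\ge\nu(\Gamma)$, with equality if $g$ is non-degenerate. The integer $\nu(\Gamma)$ depends only on $\Gamma$. We do not need the formula for it.

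**(F2) Conservation of the Milnor number [GLS, §I.2.1].** For small $s$, the Milnor numbers of $F_s$ at its critical points in a fixed small ball add up to $\mu(F_0)$. Hence $\mu(F_s)\le\mu(F_0)$. Moreover, $F$ is μ-constant if and only if the germ $\{\partial_xF=0\}$ lies in $\{0\}\times S$.

**(F3) Terms of high order.** If $g-f\in\mathfrak m^{\mu(f)+2}$, then $\mu(g)=\mu(f)$. Indeed, the Jacobian ideal of $f$ contains $\mathfrak m^{\mu(f)}$, so the two Jacobian ideals agree by Nakayama's lemma.

**(F4) Cohen–Macaulay rings [BH, §§1.6, 2.1, 6.3].** Let $R$ be a polynomial ring over the semigroup algebra of the lattice points of a pointed rational polyhedral cone. By Hochster's theorem, $R$ is a Cohen–Macaulay domain. Suppose that the zero set of $g_1,\dots,g_k\in R$ is empty or has codimension $k$. Then their Koszul complex has cohomology only in its top degree, and every associated prime of $R/(g_1,\dots,g_k)$ has height $k$.

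**(F5) Toric desingularization [CLS, §11.1].** By the *generators* of a cone we mean the primitive vectors on its rays. A fan can be made simplicial without adding rays. It can then be made regular by finitely many star subdivisions, each at a primitive vector
$$\rho'=\sum_i\lambda_i\rho_i,\qquad 0\le\lambda_i<1,\tag{1}$$
where the $\rho_i$ are the generators of a cone of the current fan.

## 3. The fan

Fix a convenient Newton polyhedron $\Gamma$, with vertex set $V$. Let $e_1,\dots,e_n$ be the standard basis, and call a vector *positive* if all its coordinates are positive. For $w\in\mathbb R^n_{\ge0}$ put
$$h(w)=\min_{c\in\Gamma}\langle w,c\rangle .$$

Since $\Gamma$ is convenient and $0\notin\Gamma$, we have $h(w)>0$ for positive $w$ and $h(w)=0$ otherwise. So the non-compact faces of $\Gamma$ are its intersections with the nonzero coordinate subspaces. Also, $\Gamma$ is cut out of the orthant by finitely many inequalities $\langle\rho,c\rangle\ge h(\rho)$ with $\rho$ positive.

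The normal fan of $P=(n+1)\Gamma\cap[1,\infty)^n$ subdivides the orthant. Its maximal cones $\tau_m$ correspond to the vertices $m\in\mathbb Q^n$ of $P$. Given $m$, put
$$K=\{k:m_k=1\}.$$
Each generator of $\tau_m$ is either a vector $e_k$ with $k\in K$, or a positive vector $\rho$ with $\langle\rho,m\rangle=(n+1)h(\rho)$.

**Lemma 3.** *For each vertex $m$ of $P$ there is $\alpha\in V$ such that $\alpha_k=0$ for all $k\in K$, and $h(w)=\langle w,\alpha\rangle$ for all $w\in\tau_m$.*

*Proof.* Write $m/(n+1)\in\Gamma$ as a convex combination of vertices of $\Gamma$ plus a vector in $\mathbb R^n_{\ge0}$. Its coordinates indexed by $K$ add up to $|K|/(n+1)<1$. So some vertex $\alpha$ occurring with nonzero weight has $\sum_{k\in K}\alpha_k<1$. As $\alpha\in\mathbb N^n$, this sum is $0$.

A positive generator of $\tau_m$ attains its minimum on $\Gamma$ at $m/(n+1)$, and hence at $\alpha$. The $e_k$ with $k\in K$ also attain their minimum at $\alpha$. Therefore every $w\in\tau_m$ does. ∎

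Apply (F5) to the normal fan of $P$. Let $\Sigma$ be the resulting regular fan and $\pi:X\to\mathbb C^n$ the associated proper map. Put $E=\pi^{-1}(0)$.

A nonzero lattice vector of the form (1) cannot involve only coordinate vectors. By induction, every generator of $\Sigma$ is either some $e_j$ or positive. So the proper faces of the orthant are not subdivided, and $\pi$ is an isomorphism over $\mathbb C^n\setminus\{0\}$.

A maximal cone $\sigma\in\Sigma$, with generators $\rho_1,\dots,\rho_n$, gives a chart $U_\sigma\cong\mathbb C^n$ in which $x^c=\prod_iy_i^{\langle\rho_i,c\rangle}$. If $\sigma\subset\tau_m$ and $\alpha$ is as in Lemma 3, then
$$x^\alpha=\prod_iy_i^{h(\rho_i)},\qquad E\cap U_\sigma=\{x^\alpha=0\}=\bigcup_{\rho_i\text{ positive}}\{y_i=0\}.\tag{2}$$

Put $\theta_j=x_j\partial_j$. For $b\in\mathbb Z^n$, call the vector field $x^b\theta_j$ *admissible* for a cone $\tau$ if every generator $\rho$ of $\tau$ satisfies
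$$\langle\rho,b\rangle\ge0\ \text{ if }\rho\ne e_j,\qquad \langle\rho,b\rangle\ge-1\ \text{ if }\rho=e_j .$$
Finite linear combinations of such fields are also called admissible.

**Lemma 4.** *Let $\sigma\subset\tau_m$ be a maximal cone of $\Sigma$. A field admissible for $\tau_m$ is holomorphic on $U_\sigma$ and tangent to every component of $E\cap U_\sigma$.*

*Proof.* It suffices to treat a field $x^b\theta_j$. We first check that admissibility passes from a cone to its pieces at each step of (F5). The first step adds no generator. A star subdivision adds a generator (1), for which $\langle\rho',b\rangle>-1$. This number is an integer, so it is nonnegative. Thus the field is admissible for $\sigma$.

On $U_\sigma$ we have $y_i\,\partial/\partial y_i=\sum_l(\rho_i)_l\,\theta_l$. So $\theta_j$ is a constant linear combination of the fields $y_i\,\partial/\partial y_i$. If $e_j$ is not a generator of $\sigma$, then $x^b$ is holomorphic and we are done.

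If $e_j=\rho_i$, then $x^b\theta_j=(x^by_i)\,\partial/\partial y_i$. This field is holomorphic. It is tangent to every coordinate hyperplane except possibly $\{y_i=0\}$, which is not a component of $E$. ∎

## 4. The vector field

**Proposition 5.** *Let $f$ be a polynomial with $\operatorname{supp}f\subset\Gamma$ and $\mu(f)=\nu(\Gamma)$. Let $m,K,\alpha$ be as in Lemma 3. Then there are a field $\xi$ admissible for $\tau_m$ and a polynomial $q$ such that*
$$\xi(f)=q\,x^\alpha,\qquad q(0)\ne0 .$$

*Proof.* Introduce variables $t=(t_v)_{v\in V}$ and put
$$\Phi=f+\sum_{v\in V}t_vx^v .$$
Let $C=\mathbb R_{\ge0}(\Gamma-\alpha)$. This is a pointed rational polyhedral cone containing $\mathbb R^n_{\ge0}$. Let $\Lambda$ be the lattice $\mathbb Z^n+\mathbb Zm$, and put
$$R=\mathbb C[t][\,x^c:c\in C\cap\Lambda\,],\qquad G_j=x^{-\alpha}\theta_j\Phi\in R,\qquad u=m-(n+1)\alpha\in C\cap\Lambda .$$
The ring $R$ contains $\mathbb C[x,t]$ and has dimension $n+|V|$. Write $(G)$ for the ideal $(G_1,\dots,G_n)$ of $R$.

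Lemma 3 has the following consequences.

* **(P1)** If $\rho$ is a positive generator of $\tau_m$, then $\langle\rho,c\rangle\ge0$ for all $c\in C$, and $\langle\rho,u\rangle=0$.
* **(P2)** If $k\in K$, then $c_k\ge0$ for all $c\in C$, and $u_k=1$. Every monomial $x^c$ of $G_k$ has $c_k>0$.

**Step 1: a dimension count.** Let $Z\subset\operatorname{Spec}R$ be the zero set of $(G)$. We claim that
$$\dim Z\le|V|,\qquad \dim\bigl(Z\cap\{x^\alpha=0\}\bigr)<|V|.\tag{3}$$

The variety $\operatorname{Spec}R$ is the union of the sets $O_\delta\times\mathbb C^V$, where $\delta$ runs over the faces of $\Gamma$ containing $\alpha$, including $\Gamma$ itself. Here $O_\delta$ is a torus orbit of dimension $\dim\delta$. On it, $x^c$ is nowhere zero if $c\in\mathbb R_{\ge0}(\delta-\alpha)$, and is identically zero otherwise.

Over a point of $O_\delta$, the equations $G_1=\dots=G_n=0$ are affine-linear in $t$. The coefficient vector of $t_v$ is $x^{v-\alpha}v$. So the rank of this system is the dimension of the linear span of the vertices of $\delta$. There are two cases.

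* If $\delta$ is compact, its affine span misses the origin. The rank is then $\dim\delta+1$.
* If $\delta$ is not compact, it is the intersection of $\Gamma$ with a coordinate subspace, and it has a vertex on each axis of that subspace. The rank is then $\dim\delta$. In this case $2\alpha\in\delta$, so $x^\alpha$ does not vanish on $O_\delta$.

This proves (3). By (F4), it follows that $x^\alpha$ is not a zero divisor on $R/(G)$.

**Step 2: use of the Milnor number.** Let $t$ be small, and let $t'$ be generic and close to $t$. Then $\Phi_{t'}$ has Newton polyhedron $\Gamma$. By (F2) and (F1),
$$\mu(f)\ge\mu(\Phi_t)\ge\mu(\Phi_{t'})\ge\nu(\Gamma)=\mu(f).$$
So $\Phi$ is μ-constant.

By (F2), every irreducible component of the algebraic set $\{\partial_x\Phi=0\}\subset\mathbb C^n\times\mathbb C^V$ that passes through the origin lies in $\{x=0\}$. Choose a polynomial that vanishes on the other components but not at the origin. By the Nullstellensatz, some power $Q$ of it satisfies
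$$Q\,x^{r\alpha}\in(\partial_1\Phi,\dots,\partial_n\Phi)\,\mathbb C[x,t]\qquad\text{for some }r\ge1 .$$

All coordinates of $m$ are at least $1$, so $x^{m-e_j}\in R$ for every $j$. Therefore $x^m\partial_j\Phi=x^{m-e_j}x^\alpha G_j$ lies in $(G)$. It follows that
$$Q\,x^u\,(x^\alpha)^{r+n+1}=Q\,x^{r\alpha}x^m\in(G).$$
By Step 1 we may cancel the power of $x^\alpha$. Thus
$$Q\,x^u\in(G),\qquad Q(0,0)\neq0.\tag{4}$$

**Step 3: removing poles.** We improve (4) to an identity
$$Q\,x^u=\sum_{j=1}^nH_jG_j,\qquad H_j\in R,\tag{5}$$
*in which every monomial $x^c$ of $H_j$ has $c_k>0$ for all $k\in K\setminus\{j\}$.*

Let $\Omega$ be the Koszul complex of $G_1,\dots,G_n$ over $R$. It has the $\mathbb C[t]$-basis $x^c\varepsilon_I$, where $c\in C\cap\Lambda$, $I\subset\{1,\dots,n\}$, and $\varepsilon_I=\bigwedge_{i\in I}\varepsilon_i$ has degree $|I|$. Its differential is exterior multiplication by $\sum_jG_j\varepsilon_j$.

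Think of $\varepsilon_j$ as $dx_j/x_j$. For $k\in K$, say that $x^c\varepsilon_I$ has a *pole along $k$* if $k\in I$ and $c_k=0$. By (P2), the differential creates no new poles.

For disjoint $A,B\subset K$, let $\Omega(A,B)$ be the span of the basis elements that have a pole along every $k\in A$ and along no $k\in B$. We regard it as a complex by taking the subcomplex with no poles along $B$ and dividing by the span of its basis elements that lack a pole along some $k\in A$. For $k\in K\setminus(A\cup B)$ there is an exact sequence of complexes
$$0\to\Omega(A,B\cup\{k\})\to\Omega(A,B)\to\Omega(A\cup\{k\},B)\to0.\tag{6}$$

We show by induction on $|B|$ that $\Omega(A,B)$ has cohomology only in degree $n$.

The complex $\Omega(A,\emptyset)$ is the Koszul complex, placed in degrees $|A|,\dots,n$, of the $n-|A|$ elements $G_j$ with $j\notin A$ over the ring
$$R_A=R/(x^c:c_k>0\text{ for some }k\in A).$$
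This is the ring in (F4) for the face $C\cap\{c_k=0\text{ for all }k\in A\}$. That face contains $e_j$ for $j\notin A$, so $\dim R_A=n-|A|+|V|$. The $G_k$ with $k\in A$ vanish in $R_A$. Hence the zero set of the other $G_j$ in $\operatorname{Spec}R_A$ lies in $Z$, and has dimension at most $|V|$. So (F4) gives the case $B=\emptyset$.

For the inductive step, the last term of (6) has no cohomology below degree $n$. The long exact sequence shows that
$$H^i\bigl(\Omega(A,B\cup\{k\})\bigr)\to H^i\bigl(\Omega(A,B)\bigr)$$
is injective for all $i\le n$. Taking $i<n$ completes the induction.

Taking $i=n$ and $A=\emptyset$, and composing these injections, we find that
$$H^n\bigl(\Omega(\emptyset,K)\bigr)\to H^n(\Omega)=R/(G)$$
is injective. The element $Qx^u\varepsilon_{\{1,\dots,n\}}$ has no poles, because $Q$ is a polynomial and $u_k=1$ for $k\in K$. Its class in $R/(G)$ is zero by (4). So it is the differential of an element of degree $n-1$ with no poles. This is exactly (5).

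**Step 4: the field.** Put $t=0$ in (5). All exponents in $Q$ and in the $G_j$ are integral. So (5) remains true after we delete from the $H_j$ all monomials with exponents outside $u+\mathbb Z^n$. Having done so, put
$$\xi=\sum_jx^{-u}H_j\,\theta_j .$$
Then $\xi(f)=Q(x,0)\,x^\alpha$.

It remains to check admissibility. Each term of $\xi$ is a multiple of a field $x^b\theta_j$, where $b=c-u\in\mathbb Z^n$ and $x^c$ occurs in $H_j$. For a positive generator $\rho$ of $\tau_m$, (P1) gives $\langle\rho,b\rangle\ge0$. For $k\in K$, the integer $b_k=c_k-1$ is at least $-1$ by (P2). If $k\ne j$, then $c_k>0$, so $b_k\ge0$. Thus $\xi$ is admissible for $\tau_m$. ∎

**Example.** Let $\Gamma$ be the larger polyhedron in the four-variable example of Section 1, and let $f=x_1(x_3+x_4)+x_2(x_3+2x_4)$. The vertices $(1,1,5,3)$ and $(1,1,3,5)$ of $P$ both have $\alpha=(0,0,1,1)$. For these one can take $\xi=x_4(2\partial_1-\partial_2)$ and $\xi=x_3(\partial_2-\partial_1)$, respectively. In both cases $\xi(f)=x_3x_4$.

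## 5. Proof of Theorem 2

Take $\pi$ from Section 3, and put $\varphi=\pi\times\mathrm{id}_S$ and $f=F_0$. Let $z\in E$. Choose a chart $U_\sigma\ni z$, a vertex $m$ of $P$ with $\sigma\subset\tau_m$, and $\alpha$ as in Lemma 3.

By (2), the monomial $x^\alpha$ divides $x^c$ on $U_\sigma$ for every $c\in\Gamma\cap\mathbb N^n$. Hence
$$F\circ\varphi=x^\alpha\,\bar F$$
with $\bar F$ holomorphic near $(z,0)$. Put $\bar f=\bar F(\cdot,0)$. If $\bar f(z)\ne0$, then (a) holds at $(z,0)$. So assume that $\bar f(z)=0$.

Choose $N\ge\mu(f)+2$ larger than every $h(\rho_i)$, and let $g$ be the sum of the terms of $f$ of degree less than $N$. By (F3), Proposition 5 applies to $g$. It gives an admissible field $\xi$ with $\xi(g)=qx^\alpha$ and $q(0)\ne0$. Writing $g\circ\pi=x^\alpha\bar g$, we get
$$\xi(\bar g)+\frac{\xi(x^\alpha)}{x^\alpha}\,\bar g=q\circ\pi.\tag{7}$$
By Lemma 4, both $\xi$ and $\xi(x^\alpha)/x^\alpha$ are holomorphic on $U_\sigma$.

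By the choice of $N$, the function $\bar f-\bar g$ vanishes on $E$. So does $\xi(\bar f-\bar g)$, since $\xi$ is tangent to the components of $E$. Evaluating (7) at $z$ therefore gives
$$\xi(\bar f)(z)=q(0)\ne0 .$$

Let $\{y_i=0\}$, $i\in I$, be the components of $E$ through $z$. The vector $\xi(z)$ is annihilated by these $dy_i$, but not by $d\bar f$. So $d\bar f$ and the $dy_i$, $i\in I$, are linearly independent at $z$.

Hence $\bar F$, the $y_i$ with $i\in I$, and $s$ form part of a coordinate system at $(z,0)$. In these coordinates,
$$F\circ\varphi=\text{unit}\cdot\bar F\cdot\prod_{i\in I}y_i^{h(\rho_i)},\qquad \widetilde W=\{\bar F=0\}.$$
This proves (a).

Since $\varphi$ is proper, these coordinate neighbourhoods cover the preimage of a neighbourhood of $(0,0)$. There, each $\widetilde W_s$ is smooth and has no component inside $E$. It maps properly to $W_s$, and isomorphically away from the origin. This proves (b). ∎

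## 6. Proof of Theorem 1

**1 ⇒ 2.** The Newton polyhedron of $F$ has finitely many vertices. Choose a small $s$ at which none of their coefficients vanishes, and put $g=F_s$. Then $g$ is non-degenerate, has the same Newton polyhedron as $F$, and satisfies $\mu(g)=\mu(f)$.

Put $N=\mu(f)+2$, and let $\Gamma$ be the Newton polyhedron of $\operatorname{supp}F\cup\{Ne_1,\dots,Ne_n\}$. It is convenient. For generic $\lambda\in\mathbb C^n$, the germ
$$g^\lambda=g+\sum_i\lambda_ix_i^N$$
has Newton polyhedron $\Gamma$. To see that it is also non-degenerate, let $\delta$ be a compact face of $\Gamma$.

* If $\delta$ contains no $Ne_i$, then it is a face of the Newton polyhedron of $g$, and $g^\lambda_\delta=g_\delta$.
* If $\delta$ contains $Ne_i$, then $\partial g^\lambda_\delta/\partial\lambda_i=x_i^N$ does not vanish on the torus. By Sard's theorem, $0$ is a regular value of $g^\lambda_\delta$ on the torus for generic $\lambda$. Since $g^\lambda_\delta$ is weighted homogeneous of positive degree, it has no nonzero critical value.

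By (F1) and (F3), we get $\nu(\Gamma)=\mu(g^\lambda)=\mu(g)=\mu(f)$. Since $\operatorname{supp}F\subset\Gamma$, Theorem 2 applies to $F$.

**2 ⇒ 3.** Away from $\{0\}\times S$, the space $W$ is isomorphic to an open subset of the smooth space $\widetilde W$.

**3 ⇒ 1.** Near a point of $\varphi^{-1}(0,0)$, we have $F\circ\varphi=\text{unit}\cdot y^a$, and $a\ne0$ because $F(0,0)=0$. After multiplying one $y_i$ by a root of the unit, we may assume that $F\circ\varphi=y^a$.

Write $\varphi(y,s)=(\phi(y,s),s)$. Differentiating with respect to $s_l$ gives
$$\frac{\partial F}{\partial s_l}\circ\varphi=-\sum_j\frac{\partial\phi_j}{\partial s_l}\cdot\Bigl(\frac{\partial F}{\partial x_j}\circ\varphi\Bigr).$$
As $\varphi$ is proper and surjective, the images of these charts cover a neighbourhood of $(0,0)$. So $\{\partial_xF=0\}=\{dF=0\}$ as germs.

A holomorphic function is locally constant on its critical set, so this germ is $\operatorname{Sing}W$. It lies in $\{0\}\times S$ by hypothesis. By (F2), $F$ is μ-constant. ∎

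**Remark.** Non-degeneracy was used only for the general fibre $g$ in the implication 1 ⇒ 2. So Theorem 1 holds whenever $F_s$ is non-degenerate for general small $s$, even if $f$ is degenerate.
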